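\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}{Claim}

\newcommand{\Int}{\operatorname{int}}

\begin{document}

\title{Bridge positions of cable links and other satellites}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ be a cable, a closed braid satellite, or a twisted Whitehead double of a nontrivial knot $K$.
We prove that all non-minimal bridge positions of $L$ are perturbed if and only if the same holds for $K$.
For cables and closed braid satellites, we classify all bridge spheres of $L$ in terms of those of $K$.
These results come from an existence and uniqueness theorem for bridge spheres of arbitrary satellites.
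\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

A sphere in $S^3$ is an {\em $n$-bridge sphere} of a link if it cuts the link into two trivial tangles of $n$ arcs.
The link is then in {\em $n$-bridge position}, and the least possible $n$ is the bridge number.
Adding a small zigzag to the link across the sphere is called a {\em perturbation}.
A bridge position that arises in this way is {\em perturbed}.
We coorient bridge spheres, and regard two of them as the same if they are isotopic through bridge spheres of the fixed link.

All non-minimal bridge positions are perturbed for the unknot and $2$-bridge knots, by Otal \cite{Otal1}, \cite{Otal2} (see also \cite{ST}),
and for torus knots, by Ozawa \cite{Ozawa}.
This property fails for some knots \cite{OT}, and a knot can even have unperturbed bridge positions with arbitrarily many bridges \cite{JKOT}.
Zupan \cite{Zupan} proved that the property passes from an mp-small knot $K$ to its cable knots,
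and that these cables have at most as many minimal bridge positions as $K$.
Lee \cite{Lee1} proved that it passes from any knot to its $(2,2q)$-cable links.

In this paper we treat all cables and some patterns that are not braids, and we also prove the converse.
Throughout, $K$ is a nontrivial knot, $V$ is a solid torus with core $K$, and $L$ is a link in $\Int V$.
The {\em wrapping number} $w$ is the least number of points in which $L$ meets a meridian disk of $V$, and we assume $w\ge1$.
We call $L$ a {\em closed braid} if it is transverse to the disks of a product structure $V=D^2\times S^1$.
Every $(p,q)$-cable knot or link is a closed braid, with $w=p$.
We call $L$ a {\em rational double} if $w=2$ and some meridian disk cuts $(V,L)$ into a trivial tangle of two arcs.
Every twisted Whitehead double is a rational double.

\begin{theorem}\label{thm1}
Let $L$ be a closed braid or a rational double in $V$.
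Then $L$ has an unperturbed $m$-bridge position if and only if $m=wn$ and $K$ has an unperturbed $n$-bridge position.
In particular, all non-minimal bridge positions of $L$ are perturbed if and only if all non-minimal bridge positions of $K$ are perturbed.
\end{theorem}

The knot $K$ has to be nontrivial here, since every link is a closed braid in an unknotted solid torus.
The only links of \cite{Lee1} that this leaves out are the $(2,2q)$-torus links.

For a closed braid there is a complete classification.
A bridge sphere $\Sigma$ of $K$ can be positioned to meet $V$ in disks of the product structure.
It is then a bridge sphere of $L$, the {\em cabled sphere} of $\Sigma$.

\begin{theorem}\label{thm2}
Let $L=L_1\cup\dots\cup L_r$ be a closed braid in $V$ whose component $L_i$ has $p_i$ strands.
Given positive integers $m_1,\dots,m_r$, put $n=\min_i\lfloor m_i/p_i\rfloor$.
Taking the cabled sphere and perturbing each $L_i$ exactly $m_i-p_in$ times is a bijection
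from the $n$-bridge spheres of $K$ to the bridge spheres of $L$ for which each $L_i$ has $m_i$ bridges.
Moreover, cabling is a bijection between the unperturbed bridge spheres of $K$ and those of $L$.
\end{theorem}

Both theorems rest on a result with no hypothesis on the pattern.
A bridge sphere $S$ of $L$ is {\em adapted} if it meets $V$ in meridian disks
and is also a bridge sphere of a longitude of $V$ that meets each of these disks once.
The longitude is isotopic to $K$ in $V$, so $S$ determines a bridge sphere $\Sigma$ of $K$.
We say that any bridge sphere of $L$ isotopic to $S$ {\em lies over} $\Sigma$.

Consider the systems of $2n$ disjoint meridian disks that cut $(V,L)$ into trivial tangles.
Let $2\beta(n)$ be the least number of points of $L$ on such a system, and put
\[
\nu(m)=\max\{n:\beta(n)\le m\}.
\]
These numbers depend only on the pattern $(V,L)$.
We have $\beta(n)\ge wn$, and so $\nu(m)\le m/w$.

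\begin{theorem}\label{thm3}
Let $L$ be any link in $V$ with $w\ge1$, and let $S$ be an $m$-bridge sphere of $L$.
\begin{enumerate}
\item $S$ lies over an unperturbed bridge sphere of $K$.
\item If $S$ lies over both $\Sigma_0$ and $\Sigma_1$, then $\Sigma_0$ and $\Sigma_1$ have at most $\nu(m)$ bridges,
and they become isotopic when they are perturbed to have exactly $\nu(m)$ bridges.
\end{enumerate}
\end{theorem}

Part (1) refines Schubert's inequality $b(L)\ge w\,b(K)$ for bridge numbers \cite{Schubert}, \cite{Schultens}.
Part (2) is a one-parameter version of that inequality.
It is the source of the converse in Theorem \ref{thm1} and of the injectivity in Theorem \ref{thm2}.
It also gives the following.

\begin{corollary}\label{cor1}
For each pattern $(V,L)$ there are integers $n_0$ and $c$ such that, for every nontrivial $K$ and every $n\ge n_0$,
the unperturbed $n$-bridge spheres of $K$ inject into the unperturbed $(wn+c)$-bridge spheres of $L$.
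So if $K$ has unperturbed bridge positions with arbitrarily many bridges, then so does every satellite of $K$.
\end{corollary}

For the proof, we allow the height function to have many critical points, provided that its levels are unions of spheres.
This is a smooth form of the multiple bridge surfaces of Hayashi and Shimokawa \cite{HS2}.
We straighten $\partial V$ following Schultens \cite{Schultens}, who removes inessential saddles and then cancels nested saddles against non-nested ones.
Related arguments appear in \cite{Ozawa}, \cite{Zupan} and \cite{TT}.
The extra critical points let us do all of this inside an arbitrarily thin neighborhood of the torus.
Therefore straightenings of two parallel tori commute, and this allows us to compare them.

\section{Spherical functions and local moves}\label{sec2}

We work in the smooth category.
A Morse function $f$ on $S^3$ is {\em spherical} if it has exactly one more critical point of index $0$ than of index $1$.
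Then every $1$-handle joins distinct components of a sublevel set, so every regular level is a union of spheres.
A {\em leaf} is a component of a level set.
Two functions $f$ and $g$ have the {\em same foliation} on an open set if $dg$ is a positive multiple of $df$ there.
Links and surfaces are always taken to miss the critical points.

We use three {\em moves} on spherical functions.

\begin{itemize}
\item {\em Isotopy.} Compose $f$ with an ambient isotopy.
We usually describe this by moving a surface or a link instead.

\item {\em Birth.} In a foliation chart, create a standard pair of critical points of indices $0,1$ or of indices $2,3$.

\item {\em Regluing.} Let $Q=S^1\times[-1,1]\times[a,b]$ be embedded in $S^3$, with coordinates $(x,s,t)$ and $f=t$.
Let $\theta$ be a diffeomorphism of $\mathbb R$ supported in $(a,b)$, and let $\chi(s)$ increase from $0$ near $s=-1$ to $1$ near $s=1$.
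In $Q$, replace the leaves by the level sets of
\begin{equation}\label{eq1}
(1-\chi(s))\,t+\chi(s)\,\theta(t).
\end{equation}
In effect we cut the leaves along the annulus $\{s=0\}$ and reconnect them by $\theta$.
\end{itemize}

Let us check that a regluing gives a spherical function.
After shrinking $[a,b]$ slightly, the leaves through the bottom and top of $Q$ are regular.
They cobound a copy of $S^2\times I$, which $Q$ separates into two pieces.
Use $\theta\circ f$ on the piece next to $\{s=1\}$, use \eqref{eq1} on $Q$, and use $f$ elsewhere.
The new function has the same critical points as $f$ and the same foliation outside $Q$.
Interpolating between $\theta$ and the identity joins it to $f$ through such functions.

A move is {\em supported} in an open set $U$ if the support of the isotopy, or the chart, is a compact subset of $U$.

\begin{lemma}\label{lem-local}
Let $\sigma$ be a sequence of moves on $f$ supported in $U$, and let $g$ be a spherical function with the same foliation as $f$ on $U$.
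Then $\sigma$ can be applied to $g$.
The result $\sigma g$ has the foliation of $\sigma f$ on $U$, and that of $g$ outside a compact subset of $U$.
If $g$ depends smoothly on a parameter, then $\sigma g$ can be chosen to do so, locally in the parameter.
\end{lemma}

\begin{proof}
It is enough to consider one move, and an isotopy causes no difficulty.
In the chart of a birth or a regluing we have $g=\phi\circ f$ with $\phi'>0$, and we put $\sigma g=\phi\circ\sigma f$ there.
For a regluing we extend this over $S^3$ as above.
The extension needs only two regular leaves, and these stay regular for nearby parameters.
\end{proof}

In particular, sequences of moves with disjoint supports commute as operations on foliations.

Let $F$ be a surface in general position.
Thus the critical points of $f|_F$ are centers and saddles, and no connected level curve contains two of them.
A {\em cap} is the closure $D$ of an open disk in $F$ made of one center and level circles around it,
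whose frontier is a level circle, a single loop through a saddle, or a whole figure eight through a saddle.

Push the circles of $D$ slightly to one side of $F$, each within its leaf.
This side is {\em free} if the resulting family of circles continues a little beyond the level of the frontier without meeting $F$.
If the frontier is a regular circle, both sides are free.
Otherwise the side containing the corners of the frontier at the saddle is free.
(In the model $F=\{z=xy\}$, $f=z$, a figure eight frontier has its two corners in opposite quadrants of $\{z=0\}$, which lie on the same side of $F$.)

\begin{lemma}\label{lem-empty}
Let $D$ be a cap with a chosen free side, and let $U$ be a neighborhood of $D$.
After moves supported in $U$ which do not change the level curves of $F$,
every pushed-off circle bounds a disk in its leaf which lies in $U-F$.
The moves are supported near the center and strictly on the chosen side of $D$.
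\end{lemma}

\begin{proof}
Assume that the center is a maximum.
Near it take coordinates $(u,z)\in\mathbb R^2\times\mathbb R$ with $F=\{z=0\}$ and $f=z-|u|^2$, up to a constant.
Circles close to the center bound small level disks on the side $z<0$.
If the chosen side is $z>0$, replace the term $z$ by a function that still vanishes on $F$,
equals $z^3-\delta z$ near the origin, and equals $z$ outside a small neighborhood of the origin.
This is a birth of indices $2,3$, and it puts the small level disks on the side $z>0$.

The pushed-off circles now form an annulus disjoint from $F$ and transverse to the leaves, and its highest circles bound small level disks.
Reglue along this annulus so that, on the side facing $D$, all levels down to slightly below the frontier are connected to these small disks.
\end{proof}

A {\em rim} of $F$ is a nondegenerate circle of maxima ({\em top rim}) or of minima ({\em bottom rim}) of $f|_F$.
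Pairs of level circles close to a rim cobound thin level annuli on one side of $F$.
We say that the rim {\em opens} to that side.

\begin{lemma}\label{lem-cancel}
Each of the following can be done by moves supported in any given neighborhood of the indicated part of $F$.
\begin{enumerate}
\item If the frontier of a cap is a single loop through a saddle, cancel the center and the saddle.
\item If the frontier of a cap is a figure eight, replace the center and the saddle by a rim.
\item If an annulus of level circles joins a top rim and a bottom rim that open to opposite sides, cancel the two rims.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1) and (2), first apply Lemma \ref{lem-empty}.
In (1), the level disks bounded by the circles of the cap fill a ball in the neighborhood whose interior misses $F$.
Push the cap across this ball and slightly past the level of the saddle.
This is the usual cancellation of a center with a saddle.

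In (2), the two level circles just beyond the saddle now cobound a level annulus in the neighborhood, with interior disjoint from $F$.
They also cobound an annulus of $F$ containing the cap.
The two annuli are parallel through the region filled by the intermediate level annuli and disks.
Isotope the second annulus to a slightly arched copy of the first.

In (3), a thin neighborhood of the annulus and its rims is a chart $S^1\times[-1,1]\times[a,b]$ with $f=t$, in which $F$ is the product of $S^1$ and an arc.
Since the rims open to opposite sides, we can take the arc to have the shape of the letter N:
it enters the rectangle on the left, passes a maximum and a minimum, and leaves on the right.
Reglue so that the exit point is on a higher leaf than the entry point.
The new foliation of the rectangle is again a product, so the arc can be isotoped, fixing its ends, to be monotone.
\end{proof}

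Suppose that some loop in a singular level curve bounds a disk in $\Int F$.
An innermost such disk has no saddle or separatrix in its interior, so it is a cap to which Lemma \ref{lem-cancel}(1) applies.

\section{Bridge position}\label{sec3}

We recall two standard facts.
The result of a perturbation depends only on the bridge sphere and on the component that is perturbed.
A bridge sphere is perturbed exactly when it has a {\em cancelling pair}, that is, bridge disks on opposite sides meeting in a single point of the link;
the perturbation is undone by an isotopy near these disks \cite[Lemma 3.1]{ST}.

If $C$ is a core of $V$, an isotopy in $V$ from $C$ to $K$ identifies the bridge spheres of $C$ with those of $K$.
The identification does not depend on the isotopy.
Indeed, a diffeomorphism supported in $V$ and preserving $K$ is, up to isotopy, a twist along a torus parallel to $\partial V$,
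and it is undone by rotating about and along $K$.
We use this identification freely, also for longitudes on $\partial V$.

A link $J$ is {\em Morse} for a spherical function $f$ if $f|_J$ is a Morse function.
The {\em upper points} are the maxima of $f|_J$ and the critical points of $f$ of index $2$ or $3$.
The {\em lower points} are the minima of $f|_J$ and the other critical points of $f$.
We associate a bridge sphere to $(f,J)$ by a version of amalgamation.

Take a vector field $v$ tangent to $J$ with $vf>0$ away from the upper and lower points.
At critical points of $f$, let it be the gradient in a Morse chart.
At a maximum of $f|_J$, require coordinates in which $J$ is the $s$-axis and
\[
f=\mathrm{const}+r-s^2-q^2,\qquad v=-s\,\partial_s-q\,\partial_q+r^2\partial_r,
\]
and use the reversed model at a minimum.
Only finitely many trajectories leave upper points, only finitely many enter lower points, and none of these lies in $J$.
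So a trajectory from an upper point to a lower point occurs in codimension two.
There is none for a generic $v$, or in a generic path of such fields.

Call a sphere {\em dividing} if it is transverse to $v$, with the upper points on its positive side and the lower points on its negative side.
For generic $v$, the rearrangement argument of \cite[Theorem 4.1]{Milnor} gives a function $f'$ that increases along $v$,
differs from $f$ by a constant near each zero of $v$, and is positive at upper points and negative at lower points.
Its zero level is a dividing sphere.
Each side is a boundary connected sum of balls containing at most one trivial arc of $J$, so this is a bridge sphere.
A dividing sphere meets exactly the trajectories that run from lower to upper points, each once.
Hence any two dividing spheres are isotopic along the flow, which preserves $J$.
A dividing sphere stays dividing under small changes of $(f,v)$.
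Using generic paths of fields, we see that its isotopy class does not depend on $v$.
We denote this class by $S(f,J)$.
Its number of bridges is the number of maxima of $f|_J$.

A {\em deformation} is a path of spherical functions for which $J$ is Morse.
A {\em height function} for a bridge sphere $S$ of $J$ is a Morse function with two critical points and zero level $S$,
which has one nondegenerate critical point on each bridge and is positive on the positive side of $S$.
For such a function, $S(f,J)=S$.

\begin{lemma}\label{lem-S}
\begin{enumerate}
\item $S(f,J)$ depends only on the foliation of $f$. It is unchanged by deformations and by moves supported away from $J$.
\item Adding a small zigzag to a monotone arc of $J$ changes $S(f,J)$ by a perturbation.
\item Height functions for isotopic bridge spheres of $J$ are joined by a deformation.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Invariance under deformations follows from the generic path argument above.
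Functions with the same foliation are joined by a linear deformation.
Isotopies and regluings away from $J$ are also realized by deformations.
Up to deformation, a birth of indices $2,3$ takes place in a tiny ball about a point that flows to an upper point.
Push a dividing sphere backward along the flow until this ball is on its positive side.
It is then still dividing after the birth.
The other kind of birth is symmetric.

(2) Carry the zigzag along the linear deformation from $f$ to $f'$, and then slide it along $J$ to the zero level.

(3) After an isotopy preserving $J$, the two functions have the same zero level.
After adjusting critical values, they differ on each ball by an orientation preserving diffeomorphism that preserves the trivial tangle.
By Hilden's theorem \cite{Hilden} (see also \cite{BH}), such a diffeomorphism is isotopic, preserving the tangle,
to a product of motions in which arcs are twisted, exchanged, or passed around and through one another.
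During these motions every arc keeps a single critical point.
Composing the function with these motions on each ball gives the deformation.
\end{proof}

Next we record two facts about adapted spheres.
The balls into which a system of meridian disks cuts $V$ will be called {\em blocks}.

\begin{lemma}\label{lem-adapted}
An adapted bridge sphere cuts $(V,L)$ into trivial tangles.
Conversely, given $2n$ meridian disks that cut $(V,L)$ into trivial tangles and an $n$-bridge sphere $\Sigma$ of $K$,
there is an adapted bridge sphere of $L$ over $\Sigma$ which meets $V$ in these disks.
\end{lemma}

\begin{proof}
Regard $V$ as a thin neighborhood of a core in bridge position with respect to $\Sigma$.
By an isotopy preserving $V$, the disks $\Sigma\cap V$ can be made any given system of $2n$ meridian disks.
Take disjoint bridge disks for the core in one of the two balls, and thicken the union of each block with its bridge disk.
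The frontiers of these sets are disks missing $L$.
They cut the ball into an empty ball and $n$ copies of the blocks with their tangles.
So the tangle of $L$ in the ball is trivial if and only if the tangles in these blocks are.
\end{proof}

\begin{lemma}\label{lem-long}
Let $S$ be adapted, over $\Sigma$.
There is a longitude $C\subset\partial V$ meeting each disk of $S\cap V$ once, such that $S$ is a bridge sphere of $L\cup C$.
If $\Sigma$ is perturbed, then $C$ can be chosen to have a cancelling pair in $S^3-\Int V$ which meets $V$ only in $C$.
\end{lemma}

\begin{proof}
Take complete systems of bridge disks for the core on both sides, containing a cancelling pair if there is one.
Remove their parts in $\Int V$.
Each remaining disk meets $\partial V$ in a spanning arc of an annulus of $\partial V-S$.
Slide the ends of these arcs along the circles $S\cap\partial V$ until they join up to a longitude $C$.
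The bridge disks of $C$ miss $L$, so $C$ can be added to the trivial tangles of $L$, and they remain trivial.
A cancelling pair remains a cancelling pair.
\end{proof}

\section{Proof of Theorem \ref{thm3}: Straightening the torus}\label{sec4}

Let $T=\partial V$.
We say that $T$ is {\em standard} for $f$ if the critical set of $f|_T$ consists of rims, all opening to the outside of $V$.
This depends only on the foliation near $T$.
There are then $n$ top rims and $n$ bottom rims, for some $n\ge1$.
We let $\lambda\subset T$ denote a curve crossing every level circle once, transversely.
It is Morse and has $n$ maxima.

\begin{lemma}\label{lem-disks}
Suppose that the critical set of $f|_T$ consists of $2n$ rims which all open to the same side.
Then $T$ is standard.
Moreover, choose level circles $c_1,\dots,c_{2n}$ of $T$ in regular leaves, one between each two consecutive rims.
Then they bound disjoint level meridian disks $\Delta_1,\dots,\Delta_{2n}$ of $V$.
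A block with a top rim lies above both of its end disks, and a block with a bottom rim lies below both.
\end{lemma}

\begin{proof}
Let $Y'$ be the closed side of $T$ to which the rims open, and let $Y$ be the other side.
Let $\Delta_i$ be the disk bounded by $c_i$ in its leaf whose boundary collar is in $Y$.
Let $A_i\subset T$ be the annulus from $c_i$ to $c_{i+1}$.
Suppose that its rim is a top rim, so $A_i$ consists of two descending legs.

We show that the leg ending at $c_{i+1}$ misses $\Delta_i$.
Take a regular leaf $Z$ just below the rim, containing a thin annulus between the legs.
The leaf $Z$ and the leaf of $c_i$ cobound a copy of $S^2\times I$, which the leg ending at $c_i$ separates.
The other leg starts in the piece whose boundary does not contain $\Delta_i$.
It cannot cross the first leg or return to $Z$, and it meets the level of $c_i$ in at most one circle.
So it misses $\Delta_i$.

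By symmetry the first leg misses $\Delta_{i+1}$, and hence $\Delta_i\cup A_i\cup\Delta_{i+1}$ is an embedded sphere.
Let $W_i$ be the ball it bounds on the $Y$ side of $A_i$.
This ball lies above both disks.
For a bottom rim, the corresponding ball lies below both disks.

Glue the $W_i$ abstractly along the $\Delta_i$ to get a solid torus $W$ with boundary $T$.
The natural map $W\cup_TY'\to S^3$ is a local homeomorphism from a closed connected manifold.
It is therefore a covering, and so a homeomorphism.
Thus $Y=W$ is a solid torus with meridian disks $\Delta_i$.
Since $K$ is nontrivial, $Y=V$.
\end{proof}

In particular $\lambda$ is a longitude.
Also, a Morse link in $\Int V$ with wrapping number $w$ has at least $w$ maxima in each block with a top rim.

\begin{lemma}\label{lem-straight}
For any spherical function and any neighborhood $U$ of $T$, some sequence of moves supported in $U$ makes $T$ standard.
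\end{lemma}

\begin{proof}
Put $T$ in general position, and apply Lemma \ref{lem-cancel}(1) until every singular loop is essential in $T$.
A neighborhood of a singular level curve is then a pair of pants with two essential boundary circles.
The third circle bounds a disk in $T$, and this disk contains no saddle.
So every figure eight is the frontier of a cap.
These caps are disjoint, and they contain all the centers because $T$ has Euler characteristic zero.
Replace them by rims using Lemma \ref{lem-cancel}(2).
Then apply Lemma \ref{lem-cancel}(3) until all rims open to the same side.
Some rims remain, since $f|_T$ has a maximum.
By Lemma \ref{lem-disks}, $T$ is standard.
\end{proof}

\begin{lemma}\label{lem-over}
If $T$ is standard for $f$ and $J\subset\Int V$ is Morse, then $S(f,J)$ lies over $S(f,\lambda)$.
\end{lemma}

\begin{proof}
Take a field $v$ as in Section \ref{sec3}, except that it is also tangent to $T$ and $\lambda$, and vanishes on the rims.
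Near a top rim we use coordinates $(x,s,r)$, $x\in S^1$, with
\[
V=\{r\ge0\},\qquad f=\mathrm{const}+r-s^2,\qquad v=-s\,\partial_s+r^2\partial_r,
\]
and we use the reversed model near a bottom rim.
Count top rims as upper and bottom rims as lower.

The trajectories leaving a top rim form an annulus.
It stays in the block of that rim, by Lemma \ref{lem-disks}, so it does not reach a bottom rim.
Every other kind of trajectory from an upper zero to a lower zero is removed by a small change of $v$ away from $T\cup J$,
since in a level surface it is a coincidence of a point with a point or with a curve.
So we can rearrange as before to get $f'$, positive on the upper zeros and negative on the lower zeros.

The links $J$ and $\lambda$ remain Morse along the linear path from $f$ to $f'$, and $T$ remains standard.
Thus the zero level of $f'$ represents both $S(f,J)$ and $S(f,\lambda)$.
It meets $T$ in one circle between each two consecutive rims.
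By Lemma \ref{lem-disks} it meets $V$ in meridian disks, so it is adapted.
\end{proof}

By Lemma \ref{lem-over}, the next lemma proves Theorem \ref{thm3}(1).

\begin{lemma}\label{lem-min}
For every bridge sphere $S$ of $L$ there is a spherical function $f$ such that $T$ is standard, $S(f,L)=S$, and $S(f,\lambda)$ is unperturbed.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem-straight} to a height function for $S$, with $U$ disjoint from $L$.
This gives an $f$ with the first two properties.
Among all such functions take one with the least number $n$ of top rims.
By Lemma \ref{lem-over}, we may take $S$ to be adapted over $S(f,\lambda)$.

Suppose that $S(f,\lambda)$ is perturbed, and take $C$ and a cancelling pair $(D,E)$ from Lemma \ref{lem-long}.
A regular neighborhood $V'$ of $V\cup D\cup E$ is isotopic to $V$ by an isotopy fixing $L$.
Undoing the perturbation gives a core $C'$ of $V'$ with $n-1$ bridges, such that $S$ is a bridge sphere of $L\cup C'$.
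Move $V'$ back to $V$, carrying $S$ and $C'$ along, and take a height function for this bridge sphere of $L\cup C'$.
Make $T$ standard by moves away from $L\cup C'$.
Since $C'$ has $n-1$ maxima, there are at most $n-1$ top rims.
This contradicts the choice of $n$.
\end{proof}

\section{Proof of Theorem \ref{thm3}: Links in a standard solid torus}\label{sec5}

Call a link $J\subset\Int V$ of wrapping number $w\ge1$ {\em elementary} if every system of two or more disjoint meridian disks,
each incompressible in $V-J$, cuts $(V,J)$ into trivial tangles of $w$ arcs.

\begin{lemma}\label{lem-elem}
Closed braids and rational doubles are elementary.
For a closed braid, such a system is isotopic in $(V,J)$ to a system of disks of the product structure.
\end{lemma}

\begin{proof}
The exterior of a closed braid in $V$ fibers over the circle, with fiber a punctured disk $P$.
A punctured meridian disk is dual to the same cohomology class as $P$.
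So it lifts to the infinite cyclic cover $P\times\mathbb R$ and separates the ends.
If it is incompressible, then it is isotopic to a fiber, by the classification of incompressible surfaces in a product \cite[Proposition 3.1]{Waldhausen}.
Disjoint fibers cobound products, and both assertions follow.

Let $J$ be a rational double, and let $\Delta_0$ be the disk in the definition.
Let $M\to V$ be the double cover branched along $J$ that is trivial over $\partial V$.
The preimage of $\Delta_0$ is an annulus which cuts $M$ into a solid torus.
Its core is not a meridian of that solid torus, since $w\ne0$.
So $M$ is Seifert fibered over an annulus with at most one exceptional fiber, and meridians of $V$ lift to fibers.
We use the standard description of incompressible surfaces in such a manifold \cite[Chapter VI]{Jaco}.
A closed one of positive genus is a boundary parallel torus, so it separates the two components of $\partial M$.
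A connected one bounded by one fiber on each component of $\partial M$ is a vertical annulus.

Let $\Delta$ be a meridian disk incompressible in $V-J$, and suppose that its preimage is compressible.
By the equivariant loop theorem \cite{MY}, $\Delta$ has a cut disk.
This is a disk meeting $J$ once and meeting $\Delta$ only in its boundary, which does not bound a once-punctured disk in $\Delta$.
Surger along cut disks as long as possible.
Each surface obtained consists of a meridian disk and at least one sphere, and every sphere has at least four punctures.
The sum of $(\text{number of punctures})-2$ over the components is constant, so the process stops.
Each surface is incompressible in $V-J$, because the preceding one is recovered from it by adding a thin tube along $J$, which a compressing disk would miss.
By the equivariant loop theorem again, the last surface has incompressible preimage.
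But the preimage of one of its spheres has positive genus and bounds the preimage of a ball, so it does not separate the components of $\partial M$.
This is a contradiction.

Hence a system of incompressible meridian disks lifts to vertical annuli, which cut $M$ into solid tori.
So each disk meets $J$ twice.
Each tangle is trivial, since its double branched cover is a solid torus.
\end{proof}

\begin{lemma}\label{lem-inside}
Suppose that $T$ is standard for $f$, with $n$ top rims.
Let $J\subset\Int V$ be an elementary Morse link of wrapping number $w$.
Then $S(f,J)$ is obtained by zero or more perturbations from a $wn$-bridge sphere that lies over $S(f,\lambda)$.
\end{lemma}

\begin{proof}
All moves in this proof are supported in $\Int V$.
So $T$ stays standard and $S(f,\lambda)$ does not change.
The two claims below are versions of Haken's lemma and of Otal's theorem; compare \cite{HS1}, \cite{HS2}, \cite{Otal1}.

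Choose the disks $\Delta_i$ of Lemma \ref{lem-disks} transverse to $J$.
Minimize $\sum_i|\Delta_i\cap J|$ over these choices and over all moves supported in $\Int V-J$.

\begin{claim}\label{claim1}
Each $\Delta_i$ is incompressible in $V-J$.
\end{claim}

\begin{proof}
If not, an innermost disk argument gives a compressing disk $D$ for some $\Delta_i$ whose interior is inside one block.
Its boundary bounds a disk $\Delta'\subset\Delta_i$ that meets $J$.
Put $D$ in general position, transverse to $\Delta_i$.
All level curves of $D$ are closed, so Lemma \ref{lem-cancel}(1) removes all its saddles.
Now $D$ is a cap.
Apply Lemma \ref{lem-empty} to the side of $D$ facing $\Delta'$, in a neighborhood missing $J$, $T$ and the other disks.
The annulus $\Delta_i-\Delta'$ remains level, and its inner boundary now bounds a level disk missing $J$.
This gives a new $\Delta_i$ with fewer punctures.
A slight shift of the circles $c_j$ puts them in regular leaves again, and we have contradicted minimality.
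\end{proof}

Therefore each block contains a trivial tangle of $w$ arcs.
Consider a block with a top rim.
Just inside $V$, take two annuli parallel to its two legs, running from just above the end disks to just above the rim.
Reglue along them so that level copies of the two end disks are joined to the thin level annulus that passes over the rim.
This creates a regular leaf parallel to the boundary of the block.
It bounds a ball $B$ in the block, and $B$ contains the whole tangle except for short monotone ends.
Do this in every block, symmetrically for bottom rims.

\begin{claim}\label{claim2}
Every arc of $J\cap B$ can be made to have one critical point,
by moves in $\Int B-J$ and isotopies of $J$ in $\Int B$ that keep $J$ Morse or remove a zigzag.
\end{claim}

\begin{proof}
Let $\alpha$ be an arc of the tangle, and let $E$ be a bridge disk for it, with $\partial E=\alpha\cup\gamma$ and $\gamma\subset\partial B$.
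We work near $E$, so the other arcs are unaffected.
In general position, $E$ is transverse to the leaves along $\partial E$.
An extremum of $\alpha$ is {\em convex} if its level curve in $E$ is a point, and {\em concave} if its level curve is tangent to $\alpha$ from inside $E$.
We may assume that no level curve contains two points that are extrema of $\alpha$ or tangencies of $E$.
Suppose that $\alpha$ has more than one extremum.
We reduce the pair (number of extrema of $\alpha$, number of tangencies of $E$) in the lexicographic order.

\vspace{0.2cm}

Case $1$. Some level curve of $E$ contains a loop.

Then some loop passes through a saddle or a concave extremum.
An innermost such loop bounds a disk consisting of one center and circles around it.
If the loop passes through a saddle, apply Lemma \ref{lem-cancel}(1).
Suppose that it passes through a concave extremum $y$, and that the center is, say, a maximum.
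Then $y$ is a maximum of $\alpha$.
Push $y$ up the disk as the tip of a thin finger with monotone sides, until it is just past the center.
This keeps $\alpha$ Morse and removes the center from $E$.

\vspace{0.2cm}

Case $2$. No level curve of $E$ contains a loop.

Collapsing each connected level curve to a point gives a tree, which we root at $\gamma$.
Convex extrema, concave extrema and saddles give vertices of valence $1$, $3$ and $4$, respectively.
Take a vertex of valence greater than $1$ that is farthest from the root.
All but one of its edges end at convex extrema.

If the vertex is a saddle, then two adjacent separatrices cut off a disk from $E$ whose side on $\alpha$ has a single extremum.
Push this side across the disk until it is just past the saddle.
The extremum becomes concave, $\alpha$ stays Morse, and the saddle is removed from $E$.
(If $f=y^2-x^2$ on $E$ and the disk is in $\{y\ge|x|\}$, the last stage uses the curves $y=\sqrt{x^2+\delta^2}-\varepsilon$, with $\varepsilon>0$ increasing past $\delta$.
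On each of them $f$ has just one critical point.)

If the vertex is a concave extremum $y$, its level curve consists of two arcs starting at $y$.
The three edges correspond to level arcs parallel to the first, to the second, and to their union.
So one of the two arcs cuts off a disk whose side on $\alpha$ starts at $y$ and contains just one further extremum $x$.
Push this side across the disk until it is close to the level arc.
Then $x$ and $y$ form a zigzag in a foliation chart, and we remove it.
\end{proof}

After Claim \ref{claim2}, $J$ has exactly $wn$ maxima.
By Lemma \ref{lem-S}, its bridge sphere has changed only by undoing perturbations.
By Lemma \ref{lem-over}, it lies over $S(f,\lambda)$.
\end{proof}

A core of $V$ is a closed braid with one strand.
An $n$-bridge sphere of a core which lies over an $n$-bridge sphere $\Sigma$ is $\Sigma$ itself, because the core meets each block in one trivial arc.
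So we have the following special case.

\begin{itemize}
\item[($\ast$)] If $T$ is standard for $f$ and $C\subset\Int V$ is a Morse core,
then $S(f,C)$ is obtained from $S(f,\lambda)$ by zero or more perturbations.
\end{itemize}

\section{Proof of Theorem \ref{thm3}: Comparing two straightenings}\label{sec6}

We now prove Theorem \ref{thm3}(2).
By Lemma \ref{lem-adapted}, an $m$-bridge sphere of $L$ can lie only over spheres with at most $\nu(m)$ bridges.

Fix a collar $T\times[0,1]\subset V-L$ with $T=T\times\{1\}$.
Let $f$ be a spherical function for which $L$ is Morse with $m$ maxima.
A {\em straightening} of $f$ is a sequence $\sigma$ of moves supported in some $N_\sigma=T\times(a,b)$, $0<a<b<1$,
which makes a torus $T_\sigma=T\times\{t\}\subset N_\sigma$ standard.
By Lemma \ref{lem-straight}, there is one for every choice of $(a,b)$.
Choose a longitude $\lambda_\sigma\subset T_\sigma$ as in Section \ref{sec4}, and put
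\[
\Sigma(f,\sigma)=S(\sigma f,\lambda_\sigma).
\]
The sphere $S(f,L)=S(\sigma f,L)$ lies over $\Sigma(f,\sigma)$, by Lemma \ref{lem-over}.
So $\Sigma(f,\sigma)$ has at most $\nu(m)$ bridges.
Let $\rho(f,\sigma)$ be the $\nu(m)$-bridge sphere of $K$ obtained by perturbing it.

\begin{claim}\label{claim3}
$\rho(f,\sigma)$ does not depend on the straightening or on the longitude.
\end{claim}

\begin{proof}
Suppose first that $N_\tau$ lies strictly between $N_\sigma$ and $T$.
By Lemma \ref{lem-local} we can apply both $\sigma$ and $\tau$, and the foliation of the resulting function $g$ does not depend on the order.
The support of $\tau$ misses $\lambda_\sigma$, and the support of $\sigma$ misses $\lambda_\tau$.
Hence Lemma \ref{lem-S}(1) gives
\[
S(g,\lambda_\sigma)=\Sigma(f,\sigma),\qquad S(g,\lambda_\tau)=\Sigma(f,\tau).
\]
Now $T_\tau$ is standard for $g$, and $\lambda_\sigma$ is a Morse core of the solid torus that it bounds.
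By ($\ast$), $\Sigma(f,\sigma)$ is obtained from $\Sigma(f,\tau)$ by perturbations.
So $\rho(f,\sigma)=\rho(f,\tau)$.
Any two straightenings can be compared in this way with a third one that is closer to $T$ than both.
\end{proof}

We may therefore write $\rho(f)$.

\begin{claim}\label{claim4}
$\rho(f)$ is constant along any deformation of $f$ that keeps $L$ Morse.
\end{claim}

\begin{proof}
Suppose first that the deformation $f_u$ is constant on some $T\times(a,b)$, and choose $\sigma$ supported there.
By Lemma \ref{lem-local}, $\sigma$ is a straightening of every $f_u$, and locally in $u$ the functions $\sigma f_u$ form a deformation for $\lambda_\sigma$.
So $\Sigma(f_u,\sigma)$ is constant.

In general, take sets $N_1$ and $N_2$ of this form with disjoint closures, and a function $\psi$ equal to $0$ on $N_1$ and to $1$ on $N_2$.
For $g$ sufficiently close to $f$, the linear paths from $f$ to $f+\psi(g-f)$ and from there to $g$ are deformations.
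The first is constant on $N_1$ and the second is constant on $N_2$.
So $\rho$ is locally constant.
\end{proof}

Now let $S_0$ and $S_1$ be isotopic adapted $m$-bridge spheres of $L$, over $\Sigma_0$ and $\Sigma_1$ respectively.
Take longitudes $C_i$ from Lemma \ref{lem-long} and push them slightly into $V$.
Let $f_i$ be a height function for $S_i$ as a bridge sphere of $L\cup C_i$.
Choose a straightening $\sigma_i$ of $f_i$ that is closer to $T$ than $C_i$ is.
By ($\ast$), the sphere $\Sigma_i=S(\sigma_if_i,C_i)$ is obtained from $\Sigma(f_i,\sigma_i)$ by perturbations.
Hence perturbing $\Sigma_i$ to $\nu(m)$ bridges gives $\rho(f_i)$.
By Lemma \ref{lem-S}(3), applied to $L$, and by Claim \ref{claim4}, we have $\rho(f_0)=\rho(f_1)$.
This completes the proof of Theorem \ref{thm3}.

\section{Proofs of Theorems \ref{thm1} and \ref{thm2}}\label{sec7}

By Lemma \ref{lem-adapted}, over every $n$-bridge sphere of $K$ there lies a $\beta(n)$-bridge sphere of $L$.

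\begin{lemma}\label{lem-conv}
Suppose that $\beta(k)>\beta(n)$ for all $k>n$.
Let $S$ be a $\beta(n)$-bridge sphere of $L$ lying over an $n$-bridge sphere $\Sigma$.
Then $S$ lies over no other $n$-bridge sphere.
If $\Sigma$ is unperturbed, then so is $S$.
\end{lemma}

\begin{proof}
We have $\nu(\beta(n))=n$, so the first assertion follows from Theorem \ref{thm3}(2).
Suppose that $S$ is a perturbation of $S'$.
By Theorem \ref{thm3}(1), $S'$ lies over some $k$-bridge sphere $\Sigma'$.
Then $\beta(k)\le\beta(n)-1$, so $k<n$.
A perturbation of an adapted sphere can be made inside $V$, so $S$ also lies over $\Sigma'$.
By Theorem \ref{thm3}(2), $\Sigma$ is obtained from $\Sigma'$ by $n-k>0$ perturbations.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
The argument applies to every elementary $L$.
A meridian disk meeting $L$ in $w$ points is incompressible in $V-L$.
Taking parallel copies of it shows that $\beta(n)=wn$.
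By Lemma \ref{lem-conv}, an unperturbed $n$-bridge sphere of $K$ gives an unperturbed $wn$-bridge sphere of $L$.

Conversely, let $S$ be an unperturbed bridge sphere of $L$.
Apply Lemma \ref{lem-inside} to the function given by Lemma \ref{lem-min}.
It shows that $S$ is a $wn$-bridge sphere lying over an unperturbed $n$-bridge sphere of $K$.
The last statement of the theorem follows because minimal bridge positions are unperturbed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
An isotopy of bridge spheres of $K$ can be made to meet a thin neighborhood of $K$ in product disks at all times.
Expanding this neighborhood to $V$ shows that cabling is well defined on isotopy classes.
Also, if $\Sigma$ is perturbed once, then its cabled sphere is perturbed $p_i$ times on each $L_i$.
To see this, let the strands of $L$ run side by side along the zigzag of $K$.

Consider an adapted $wn$-bridge sphere over an $n$-bridge sphere $\Sigma$.
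Each of its $2n$ meridian disks meets $L$ in exactly $w$ points, so it is incompressible.
By Lemma \ref{lem-elem}, the sphere is isotopic to the cabled sphere of $\Sigma$.
Together with Lemma \ref{lem-conv} and the preceding proof, this gives the bijection between unperturbed spheres.

Now let $S$ have $m_i$ bridges on $L_i$, and put $n=\min_i\lfloor m_i/p_i\rfloor$.
Undoing perturbations, we see that $S$ is obtained by perturbing the cabled sphere of some $k$-bridge sphere $\Sigma$.
Since $p_ik\le m_i$ for all $i$, we have $k\le n$.
By the first paragraph, $S$ is the image of the sphere obtained by perturbing $\Sigma$ to $n$ bridges.
So the map is surjective.

Suppose that two $n$-bridge spheres of $K$ have the same image $S$.
Choose $i$ with $\lfloor m_i/p_i\rfloor=n$ and forget the other components.
As a bridge sphere of $L_i$, the sphere $S$ lies over both of them.
For the pattern $L_i$ we have $\nu(m_i)=n$, so they are isotopic by Theorem \ref{thm3}(2).
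\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
Cut $V$ along a meridian disk $\Delta$ that meets $L$ in $w$ points.
Position the resulting tangle in $D^2\times I$ with its maxima above its minima.
A second meridian disk then divides it into two trivial tangles.
Adding $2n-2$ parallel copies of $\Delta$ shows that $0\le\beta(n)-wn\le c_1$ for a constant $c_1$.

For $n>c_1$, a system realizing $\beta(n)$ must contain a disk with exactly $w$ punctures.
Adding two parallel copies of that disk gives $\beta(n+1)\le\beta(n)+w$.
So the nonnegative integers $\beta(n)-wn$ are eventually nonincreasing, and they equal a constant $c$ from some $n_0$ on.
Now apply Lemma \ref{lem-conv}.
\end{proof}

\begin{remark}
Some hypothesis on the pattern is needed in Theorem \ref{thm1}.
By the construction in \cite[Section 7]{Lee2}, the connected sum of a trefoil with a suitable knot from \cite{JKOT} has an unperturbed non-minimal bridge position,
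although it is a satellite of the trefoil.
In the other direction, for a general pattern we obtain only Lemma \ref{lem-conv} and Corollary \ref{cor1}.
We do not know whether every satellite of a knot with an unperturbed non-minimal bridge position has such a position.
\end{remark}

\begin{remark}
Lee \cite{Lee2} found composite knots with unperturbed, weakly reducible, non-minimal bridge positions, and asked whether a prime knot can have one.
Any cable knot of his examples does.
It is prime, and the cabled sphere is unperturbed and non-minimal by Theorem \ref{thm2}.
The cabled sphere is weakly reducible, because the two disjoint compressing disks for the companion can be taken outside $V$.
\end{remark}

\end{document}
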